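\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\def\R{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\fK}{f_{\rm Kurth}}
\newcommand{\rK}{\rho_{\rm Kurth}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\eop}{{\hfill$\Box$}\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The optimal range for the bifurcation\\ from the Kurth solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
For $1-2^{-12}\le\Gamma<1$, Kunze and Ortega have found weak static solutions
of the Vlasov-Poisson system that have the density of the Kurth solution
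and fill the part $|x\wedge v|^2\le\Gamma$ of its support.
It is proved that, for $\Gamma<1$, such a solution exists if and only if
$\Gamma>\Gamma_\ast=R_\ast^4=0.48277\ldots$, where $R_\ast\artanh R_\ast=1$.
The solutions are explicit smooth multiples of the Kurth solution.
They form a continuous branch in $L^1$ that ends, at $\Gamma=\Gamma_\ast$,
in a solution with smaller support. Below $\Gamma_\ast$ there is no solution
at all, symmetric or not. The optimal threshold is also determined
for every other continuous cut-off that is monotone in the apocenter and the pericenter.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction and main results}

In galactic dynamics a collisionless system of stars is described
by a non-negative function on phase space that solves the gravitational
Vlasov-Poisson system; see \cite{BT,Rein} for the background.
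A steady state is not determined by its spatial density, since the same density
can be assembled from different families of orbits \cite{Schw}.
The weights of the orbits have to be non-negative, however, and this makes it
difficult to decide which families are sufficient.
\smallskip

\noindent
The basic example is the ball of uniform density. It carries the steady state
of Polyachenko and Shukhman \cite{PS} and of Kurth \cite{RK},
who embedded it into a family of time-periodic solutions.
Further models with this density are discussed in \cite{Baes,BK}.
The ball can be built from circular orbits alone, but not from radial
orbits alone \cite[Section 3.2]{Baes}. The circular model, the Kurth solution
and the family of Baes \cite{Baes} all use angular momenta up to the largest possible
value, which is $1$ for the unit ball of unit mass.
\smallskip

\noindent
Kunze and Ortega \cite[Theorem 1.2]{KO} showed that the orbits with
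$|x\wedge v|^2>\Gamma$ can be removed without changing the density,
provided that $1-2^{-12}\le\Gamma<1$. This gives steady states that bifurcate
from the Kurth solution, each with its own periodic solutions.
We know of no later improvement of this range,
and of no earlier positive lower bound for $\Gamma$.
\medskip

This paper determines the exact range. The solutions in \cite{KO} come from
an ansatz with one free function of one variable, which cannot work
for $\Gamma<\sqrt{3}-1$ (Proposition \ref{ansatz_prop}).
Our solutions are therefore different ones. We write them as a wave operator
applied to a function of the turning points of an orbit.
The condition on the density then becomes a boundary condition,
and the task is to find a subsolution. The solution of the homogeneous
equation with the same boundary values changes sign along a curve.
This curve decides both existence and non-existence.

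The curve was suggested by a theorem of Buyarov and Rakhmanov \cite{BR}
in logarithmic potential theory, by which an equilibrium measure in a convex
external field is a superposition of arcsine laws on nested intervals.
The link is that $|x|^2$ has an arcsine law along each orbit.
The proofs below do not use that theorem.
\medskip

To state the results, we write the system as
\begin{equation}\label{vlasov}
   \partial_t f+v\cdot\nabla_x f-\nabla_x U_f\cdot\nabla_v f=0,
\end{equation}
\[ U_f(t, x)=-\int_{\R^3}\frac{\rho_f(t, x')}{|x-x'|}\,dx',
   \qquad\rho_f(t, x)=\int_{\R^3} f(t, x, v)\,dv, \]
for $f=f(t, x, v)\ge 0$ on $\R\times\R^3\times\R^3$. Throughout we abbreviate
\[ E=|x|^2+|v|^2,\qquad L=|x\wedge v|^2,\qquad s=1-E+L. \]
The Kurth solution and its density are
\[ \fK=\frac{3}{4\pi^3}\,\frac{1}{\sqrt{s}}\,{\bf 1}_{\{s>0,\,L<1\}},
   \qquad\rK=\frac{3}{4\pi}\,{\bf 1}_{\{|x|\le 1\}}. \]
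In the unit ball the force is $-x$, so that the orbits are centered ellipses.
The squares $\alpha\ge\beta\ge 0$ of their semi-axes, i.e., of the apocenter
and the pericenter, are given by
\begin{equation}\label{albe}
   \alpha+\beta=E,\qquad\alpha\beta=L.
\end{equation}
For $\Gamma\in\,]0, 1]$, the support that is prescribed in \cite{KO} is
\[ {\cal D}_\Gamma=\{(x, v)\in\R^3\times\R^3: 0\le s\le 1,\ L\le\Gamma\}. \]
Let ${\cal C}$ be the set of all weak static solutions $f$
(see Definition \ref{weak_def}) such that $\rho_f=\rK$ a.e.;
no symmetry is required. Let ${\cal C}_\Gamma$ consist of those $f\in {\cal C}$
whose essential support is contained in ${\cal D}_\Gamma$.
Lastly, define $R_\ast\in\,]0, 1[$ and $\Gamma_\ast$ by
\[ R_\ast\artanh R_\ast=1,\qquad\Gamma_\ast=R_\ast^4. \]
Numerically, $R_\ast=0.83355\ldots$ and $\Gamma_\ast=0.48277\ldots$

\begin{theorem}\label{main_thm}
Let $\Gamma\in\,]0, 1[$. There is an $f\in {\cal C}$ whose essential support
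equals ${\cal D}_\Gamma$ if and only if $\Gamma>\Gamma_\ast$. More precisely:
\begin{itemize}
\item[(a)] If $\Gamma>\Gamma_\ast$, then ${\cal C}_\Gamma$ contains a solution
\[ f_\Gamma=G_\Gamma(E, L)\,\fK,\qquad G_\Gamma\in C^\infty(\R^2), \]
where $G_\Gamma(E, L)>0$ on ${\cal D}_1\cap\{L<\Gamma\}$
and $G_\Gamma(E, L)=0$ on ${\cal D}_1\cap\{L\ge\Gamma\}$.
\item[(b)] ${\cal C}_{\Gamma_\ast}$ contains a spherically symmetric solution
$f_{\Gamma_\ast}$. Every $f\in {\cal C}_{\Gamma_\ast}$ vanishes a.e.~on
the neighborhood $\{\alpha<R_\ast^2\}$ of the origin in $\R^3\times\R^3$.
\item[(c)] If $\Gamma<\Gamma_\ast$, then ${\cal C}_\Gamma=\emptyset$.
\end{itemize}
\end{theorem}

The proof occupies Sections \ref{nec_sect}--\ref{lim_sect}.
The solutions of \cite{KO} blow up along a hypersurface in the interior
of their support \cite[Corollary 1.3]{KO}. Those in (a) are smooth
in the interior, and like $\fK$ they belong to $L^p$ for $1\le p<2$.
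This range of $p$ is the largest possible.

\begin{proposition}\label{L2_prop}
If $\Gamma<1$, then no $f\in {\cal C}_\Gamma$ belongs to $L^2(\R^3\times\R^3)$.
\end{proposition}

The solutions from Theorem \ref{main_thm} connect the Kurth solution to the threshold.

\begin{theorem}\label{branch_thm}
Put $f_1=\fK$. Then $[\Gamma_\ast, 1]\ni\Gamma\mapsto f_\Gamma\in L^1(\R^3\times\R^3)$
is continuous. For every $\Gamma\in [\Gamma_\ast, 1]$ the set ${\cal C}_\Gamma$
is closed in $L^1$, convex and infinite-dimensional.
\end{theorem}

The same threshold applies to pulsating balls. For $|\eps|<1$ let $\phi_\eps$ solve
\begin{equation}\label{kep}
   \ddot{\phi}=-\frac{1}{\phi^2}+\frac{1}{\phi^3},
   \qquad\phi(0)=1,\quad\dot{\phi}(0)=\eps.
\end{equation}
This function is positive and has the period $T_\eps=2\pi(1-\eps^2)^{-3/2}$,
see \cite{RK,KO}. We put
\[ {\cal T}_t(x, v)=\Big(\frac{x}{\phi_\eps(t)},\,\phi_\eps(t)v-\dot{\phi}_\eps(t)x\Big),
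   \qquad\rho_\eps(t, x)=\frac{1}{\phi_\eps(t)^3}\,\rK\Big(\frac{x}{\phi_\eps(t)}\Big). \]

\begin{theorem}\label{per_thm}
Let $|\eps|<1$ and $\Gamma\in\,]0, 1]$. A weak solution that has the density
$\rho_\eps$ and vanishes for $L>\Gamma$ exists if and only if $\Gamma\ge\Gamma_\ast$.
In this case $f(t)=f_\ast\circ {\cal T}_t$ is a $T_\eps$-periodic solution
of this kind for every $f_\ast\in {\cal C}_\Gamma$.
\end{theorem}

The passage from $f_\ast$ to $f_\ast\circ {\cal T}_t$ is taken from \cite{RK}
and \cite[Proposition 10.2]{KO}; what is new is the range and its optimality.
\medskip

Our last result replaces $L$ by an arbitrary monotone function of the turning points.
Every $f\in {\cal C}$ lives over the triangle
$\Delta=\{(\alpha, \beta): 0\le\beta\le\alpha\le 1\}$. For $\alpha<1$ define
\begin{equation}\label{wdef}
   w(\alpha, \beta)=\frac{\alpha\beta}{\sqrt{(1-\alpha)(1-\beta)}}
   \int_0^1\frac{u^2\,du}{\sqrt{(1-\alpha u^2)(1-\beta u^2)}},
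\end{equation}
and let $\Omega=\{(\alpha, \beta)\in\Delta: \alpha<1,\ w(\alpha, \beta)<1\}$.
The curve mentioned above is $\{w=1\}$.

\begin{theorem}\label{mono_thm}
If $\Phi: \Delta\to\R$ is continuous and non-decreasing in each variable, then
\[ \inf_{f\in {\cal C}}\ \operatorname*{ess\,sup}_{\{f>0\}}\,\Phi(\alpha, \beta)
   =\sup_\Omega\Phi. \]
For the pericenter $\Phi=\sqrt{\beta}$ this value is $R_\ast$,
and for $\Phi=E$ it is $2R_\ast^2$.
\end{theorem}

It remains to say what is meant by a weak solution.
We follow \cite[Definition 1.7]{KO}, with time interval $\R$.

\begin{definition}[weak solution]\label{weak_def}
A weak solution is a continuous map $f: \R\to L^1(\R^3\times\R^3)$ with $f\ge 0$ such that
\begin{itemize}
\item[(a)] on each compact time interval, the $f(t)$ vanish outside a common
compact set and $\rho_f$ is essentially bounded;
\item[(b)] (\ref{vlasov}) holds in the sense of distributions.
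\end{itemize}
It is static if it does not depend on $t$.
\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Orbits and turning points}
\label{orb_sect}

The flow of the harmonic oscillator is
\[ \Lambda_t(x, v)=(X(t), V(t))=(x\cos t+v\sin t, -x\sin t+v\cos t). \]
It preserves Lebesgue measure, $E$ and $L$. By (\ref{albe}), $\alpha$ and $\beta$
are the eigenvalues of the Gram matrix of $x$ and $v$. Since $|X(t)|^2$
is the associated quadratic form at $(\cos t, \sin t)$, we have
\begin{equation}\label{radius}
   |X(t)|^2=\alpha\cos^2(t-t_0)+\beta\sin^2(t-t_0)
\end{equation}
for some $t_0=t_0(x, v)$. The functions $\alpha$ and $\beta$ are continuous
and homogeneous of degree two in $(x, v)$. In particular,
$\{\alpha=a\}$ and $\{\beta=a\}$ are null sets for every $a>0$.

Next, $s=(1-\alpha)(1-\beta)$. If $s\ge 0$ and $\alpha>1$, then $\beta\ge 1$
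and hence $L>1$. Writing $\sigma=\sqrt{s}$ on $\Delta$, we therefore obtain
\[ {\cal D}_\Gamma=\{\alpha\le 1,\ \alpha\beta\le\Gamma\},
   \qquad\fK=\frac{3}{4\pi^3\sigma}\,{\bf 1}_{\{\alpha<1\}}. \]
By homogeneity, ${\cal D}_\Gamma$ is the closure of the open set $\{\alpha<1,\ L<\Gamma\}$.
Note also that $\beta\le\sqrt{\Gamma}$ on ${\cal D}_\Gamma$.

Once the density is fixed, the Vlasov equation is linear and can be solved
by characteristics; cf.~\cite[Lemma 3.1 and Proposition 10.2]{KO}.

\begin{lemma}\label{char_lem}
Let $|\eps|<1$, $\tau(t)=\int_0^t\phi_\eps^{-2}$ and
$\Theta_t=\Lambda_{-\tau(t)}\circ {\cal T}_t$. Suppose that $f: \R\to L^1$
is continuous and non-negative, satisfies Definition \ref{weak_def}(a),
and has $\rho_f=\rho_\eps$. Then $f$ is a weak solution if and only if
$f(t)\circ\Theta_t^{-1}$ is independent of $t$.

In particular, a compactly supported $0\le f\in L^1$ with $\rho_f=\rK$
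belongs to ${\cal C}$ if and only if $f\circ\Lambda_t=f$ a.e.~for every $t$.
\end{lemma}
{\bf Proof\,:} Write $\phi=\phi_\eps$. We have $f(t)=0$ for $|x|>\phi(t)$,
and $\nabla_x U_f=x/\phi^3$ for $|x|\le\phi(t)$. Thus (\ref{vlasov}) means that
$\int f\,Y\varphi\,dt\,dx\,dv=0$ for all test functions $\varphi$, where
$Y=\partial_t+v\cdot\nabla_x-\phi^{-3}x\cdot\nabla_v$.
For $(\tilde{x}, \tilde{v})={\cal T}_t(x, v)$, (\ref{kep}) gives
\[ Y\tilde{x}=\frac{\tilde{v}}{\phi^2},\qquad
   Y\tilde{v}=-\Big(\frac{1}{\phi^2}+\ddot{\phi}\Big)x=-\frac{\tilde{x}}{\phi^2}, \]
and hence $Y\Theta_t=0$. The map $(t, x, v)\mapsto (t, \Theta_t(x, v))$ is a smooth
measure-preserving diffeomorphism. So every test function has the form
$\varphi=\psi(t, \Theta_t(x, v))$ for a test function $\psi$, and conversely.
Since $Y\varphi=(\partial_t\psi)(t, \Theta_t(x, v))$, (\ref{vlasov}) says that
the continuous map $t\mapsto f(t)\circ\Theta_t^{-1}\in L^1$ has distributional
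time derivative zero. The last assertion is the case $\eps=0$, where $\phi=1$.
\eop

Let $f\in {\cal C}$. By (\ref{radius}), $\{\alpha>1\}$ is the union of the sets
$\Lambda_t^{-1}(\{|x|>1\})$ over rational $t$. Hence $f=0$ a.e.~on $\{\alpha>1\}$,
that is, ${\cal C}={\cal C}_1$. Now let $h$ be a Borel function with
$\int_0^1|h(\xi)|\sqrt{\xi}\,d\xi<\infty$. The integral of $f\,h(|X(t)|^2)$ over phase space
converges absolutely and does not depend on $t$. Averaging in $t$, we get
\begin{equation}\label{aver}
   \frac{3}{2}\int_0^1 h(\xi)\sqrt{\xi}\,d\xi
   =\iint f(x, v)\,\bar{h}(\alpha, \beta)\,dx\,dv,
\end{equation}
where
\begin{equation}\label{hbar}
   \bar{h}(\alpha, \beta)=\frac{1}{2\pi}\int_0^{2\pi} h(\alpha\cos^2 t+\beta\sin^2 t)\,dt
   =\frac{1}{\pi}\int_\beta^\alpha\frac{h(\xi)\,d\xi}{\sqrt{(\alpha-\xi)(\xi-\beta)}};
\end{equation}
the second form requires $\beta<\alpha$.
\medskip

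\noindent
{\bf Proof of Proposition \ref{L2_prop}\,:} Let $d=(1-\sqrt{\Gamma})/2$, $0<\delta<d$
and $h={\bf 1}_{]1-\delta, 1]}$. On ${\cal D}_\Gamma$ the function $\bar{h}$ vanishes
outside $A_\delta={\cal D}_\Gamma\cap\{\alpha>1-\delta\}$, a set of measure $O(\delta)$
by homogeneity. On $A_\delta$ we have $\alpha-\beta\ge d$, so that
$|X(t)|^2>1-\delta$ forces $\sin^2(t-t_0)<\delta/d$. Thus $\bar{h}\le C\sqrt{\delta}$,
and (\ref{aver}) yields
\[ \delta\le 1-(1-\delta)^{3/2}\le C\sqrt{\delta}\iint_{A_\delta} f\,dx\,dv
   \le C'\delta\,\|f\|_{L^2(A_\delta)}, \]
with constants independent of $\delta$. For $f\in L^2$ the last norm would tend
to zero as $\delta\to 0$, a contradiction.
\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The uniform density as a boundary condition}
\label{op_sect}

A function on $\Delta$ will be called {\em regular} at a point if, near this point,
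it is the restriction of a $C^\infty$-function of $(E, L)\in\R^2$.
By a partition of unity, a function that is regular on all of $\Delta$
is the restriction of an element of $C^\infty(\R^2)$. We regard functions on $\Delta$
also as functions of $(x, v)\in {\cal D}_1$. The subscripts $\alpha, \beta, E, L$
denote partial derivatives.

We use the classical Euler-Poisson-Darboux operator
\[ {\cal A}g=2g_{\alpha\beta}-\frac{g_\alpha-g_\beta}{\alpha-\beta}
   =2\,(g_{EE}+Eg_{EL}+Lg_{LL})+3g_L. \]
Up to a factor, it is the radial wave operator in two space dimensions,
with time $\alpha+\beta$ and radius $\alpha-\beta$. The second form follows from
$g_\alpha=g_E+\beta g_L$ and $g_\beta=g_E+\alpha g_L$. It shows that ${\cal A}$
preserves regularity, so that identities for regular functions
need only be checked for $\alpha>\beta$. We have
\begin{equation}\label{prod}
   {\cal A}(gh)=g\,{\cal A}h+h\,{\cal A}g+2(g_\alpha h_\beta+g_\beta h_\alpha),
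   \qquad {\cal A}L=3,\qquad {\cal A}\sigma=\frac{1}{\sigma},
\end{equation}
the last since $\sigma_\alpha=-\frac{1-\beta}{2\sigma}$,
$\sigma_\beta=-\frac{1-\alpha}{2\sigma}$ and $\sigma_{\alpha\beta}=\frac{1}{4\sigma}$. Define
\begin{equation}\label{Pdef}
   P\chi=\chi-(1-\alpha)\chi_\alpha-(1-\beta)\chi_\beta+s\,{\cal A}\chi.
\end{equation}
The two middle terms add up to $-(2-E)\chi_E-(E-2L)\chi_L$, so $P$ preserves
regularity as well. From (\ref{prod}) and $E=1+L-s$ we get
\begin{equation}\label{Pfacts}
   P\chi=\sigma\,{\cal A}(\sigma\chi)\ \mbox{ for }\alpha<1,
   \qquad P1=1,\qquad PL=2L-1+4s.
\end{equation}

\begin{lemma}\label{dens_lem}
Let $\chi$ be regular on $\Delta$ with $\chi(\alpha, 0)=1$ for all $\alpha$,
and put $f=(P\chi)\,\fK$.
\begin{itemize}
\item[(a)] $\rho_f=\rK$ a.e. In particular, $f\in {\cal C}$ if $P\chi\ge 0$.
\item[(b)] For $a\in\,]0, 1[$,
\begin{equation}\label{mass}
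   \iint_{\{\alpha\le a\}} f\,dx\,dv
   =1-(1+2a)\sqrt{1-a}+\frac{3}{2}\int_0^a(\sigma\chi)(a, \beta)\,d\beta.
\end{equation}
\end{itemize}
\end{lemma}
{\bf Proof\,:} Let $\Psi=\sigma\chi$, so that $f=\frac{3}{4\pi^3}\,{\cal A}\Psi$
for $\alpha<1$ and $\Psi(\alpha, 0)=\sqrt{1-\alpha}$.

(a) Since $|x|^2\le\alpha$, we have $\rho_f(x)=0$ for $|x|\ge 1$.
Let $\xi=|x|^2\in\,]0, 1[$. On the rectangle $0<\beta<\xi<\alpha<1$,
\[ \frac{(\alpha-\beta)\,{\cal A}\Psi}{\sqrt{(\alpha-\xi)(\xi-\beta)}}
   =2\,\partial_\alpha\bigg(\sqrt{\frac{\alpha-\xi}{\xi-\beta}}\,\Psi_\beta\bigg)
   +2\,\partial_\beta\bigg(\sqrt{\frac{\xi-\beta}{\alpha-\xi}}\,\Psi_\alpha\bigg). \]
On the closed rectangle, $\Psi$ is $\sqrt{1-\alpha}$ times a smooth function.
Hence both terms on the right are bounded by
$C\,[(1-\alpha)(\alpha-\xi)(\xi-\beta)]^{-1/2}$, which is integrable.
The first term integrates to zero in $\alpha$, as its bracket vanishes
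at $\alpha=\xi$ and at $\alpha=1$. The integral of the second term is
\[ -2\sqrt{\xi}\int_\xi^1\frac{\Psi_\alpha(\alpha, 0)}{\sqrt{\alpha-\xi}}\,d\alpha
   =\sqrt{\xi}\int_\xi^1\frac{d\alpha}{\sqrt{(1-\alpha)(\alpha-\xi)}}=\pi\sqrt{\xi}. \]
Now Lemma \ref{int_lem}(a) from the appendix gives $\rho_f(x)=\frac{3}{4\pi}$.
As $f$ depends only on $(E, L)$, the second claim follows from Lemma \ref{char_lem}.

(b) By Lemma \ref{int_lem}(b), the left-hand side is $\frac{3}{2}$ times the integral of
\[ (\alpha-\beta)\,{\cal A}\Psi=\partial_\alpha\big((\alpha-\beta)\Psi_\beta\big)
   +\partial_\beta\big((\alpha-\beta)\Psi_\alpha\big) \]
over $0<\beta<\alpha<a$. This integral equals
\[ \int_0^a(a-\beta)\Psi_\beta(a, \beta)\,d\beta-\int_0^a\alpha\Psi_\alpha(\alpha, 0)\,d\alpha
   =\int_0^a\Psi(a, \beta)\,d\beta+\int_0^a\Psi(\alpha, 0)\,d\alpha-2a\Psi(a, 0), \]
and it remains to insert $\Psi(\alpha, 0)=\sqrt{1-\alpha}$.
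\eop

For Theorem \ref{main_thm}(a) we thus need a regular $\chi$ that equals $1$
for $L=0$, vanishes for $L\ge\Gamma$, and satisfies $P\chi>0$ for $L<\Gamma$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Solving the equation $Pw=1$}
\label{w_sect}

From now on we write $c=R_\ast^2=\sqrt{\Gamma_\ast}$. For $u\in [0, 1]$ let
\[ S(u)=\sqrt{(1-\alpha u^2)(1-\beta u^2)}=\sqrt{1-Eu^2+Lu^4}. \]
Then $\sigma=S(1)\le S(u)\le 1$, and (\ref{wdef}) reads
$w=\frac{L}{\sigma}\int_0^1\frac{u^2}{S}\,du$. In particular, $w$ is regular where $\alpha<1$.

\begin{lemma}\label{w_lem}
The following holds on $\Delta\cap\{\alpha<1\}$.
\begin{itemize}
\item[(a)] $Pw=1$.
\item[(b)] $\frac{L}{3\sigma}\le w\le\frac{L}{3s}$, and moreover
$w_\alpha\ge\frac{\beta}{3}$ and $w_\beta\ge\frac{\alpha}{3}$.
\item[(c)] The function $W(\xi)=w(\xi, \xi)$ increases strictly from $0$ to $\infty$
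on $[0, 1[$, and $W(c)=1$. We have $w\ge W(\sqrt{L})$,
with strict inequality if $0<\beta<\alpha$.
\item[(d)] $\displaystyle\sigma\,(w-1)=\int_0^1\Big(\frac{1}{S}-1\Big)\frac{du}{u^2}-1$.
\end{itemize}
\end{lemma}
{\bf Proof\,:} (a) For $g=1/S$ we have $g_\alpha=\frac{u^2g}{2(1-\alpha u^2)}$
and $g_\beta=\frac{u^2g}{2(1-\beta u^2)}$. Hence
\[ 2g_{\alpha\beta}=\frac{u^4}{2S^3}=\frac{g_\alpha-g_\beta}{\alpha-\beta},
   \qquad 2(\alpha g_\alpha+\beta g_\beta)=u\,\partial_u g. \]
Thus ${\cal A}g=0$, and (\ref{prod}) gives
${\cal A}(Lu^2g)=3u^2g+u^3\partial_u g=\partial_u(u^3g)$.
Integration over $[0, 1]$ yields ${\cal A}(\sigma w)=1/\sigma$,
which is the claim by (\ref{Pfacts}).

(b) Write $w=\alpha\beta j$ with $j=\sigma^{-1}\int_0^1 u^2S^{-1}\,du$.
Then $\frac{1}{3}\le\frac{1}{3\sigma}\le j\le\frac{1}{3s}$,
and $j$ increases in both variables.

(c) On the diagonal $S=1-\xi u^2$, and an elementary integration gives
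\[ W(\xi)-1=\frac{\sqrt{\xi}\,\artanh\sqrt{\xi}-1}{1-\xi}. \]
Together with (b), this proves the claims on $W$. The rest follows from
$S(u)\le 1-\sqrt{L}\,u^2$, which is strict if $\alpha\neq\beta$ and $u>0$.

(d) Integrate the identity
$\frac{d}{du}\frac{S-1}{u}=\frac{Lu^2}{S}-\frac{1}{u^2}\big(\frac{1}{S}-1\big)$ over $]0, 1]$.
\eop

So $1-w$ solves $P\chi=0$ and has the required values on $\{\beta=0\}$.
It is singular at $\alpha=1$. A dilation removes the singularity,
and the error has a favorable sign.

\begin{lemma}\label{dil_lem}
For $\lambda\in\,]0, 1]$ and $K\ge 1$ let
\begin{equation}\label{qdef}
   w^\lambda(\alpha, \beta)=w(\lambda\alpha, \lambda\beta),\qquad q=1-\frac{w^\lambda}{K}.
\end{equation}
At every point of $\Delta$ with $\lambda\alpha<1$, the function $q$ is regular and satisfies
\[ Pq\ge\min\{q, 0\},\qquad q_\alpha\le-\frac{\lambda^2\beta}{3K},
   \qquad q_\beta\le-\frac{\lambda^2\alpha}{3K}. \]
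If $\lambda<1$, then $Pq>0$ wherever $q>0$.
\end{lemma}
{\bf Proof\,:} The dilation acts by $(E, L)\mapsto (\lambda E, \lambda^2L)$, so $q$ is regular.
The bounds on $q_\alpha$ and $q_\beta$ follow from Lemma \ref{w_lem}(b). Put
\[ a=\lambda\alpha,\quad b=\lambda\beta,\quad\theta_1=\frac{\lambda-a}{1-a},
   \quad\theta_2=\frac{\lambda-b}{1-b},\quad\theta=\theta_1\theta_2, \]
and note that $\theta_1, \theta_2\in [0, \lambda]$. With $w$ and its derivatives
evaluated at $(a, b)$, (\ref{Pdef}) and Lemma \ref{w_lem}(a) give
\begin{align*}
   Pw^\lambda &= w-(\lambda-a)w_\alpha-(\lambda-b)w_\beta+(\lambda-a)(\lambda-b)\,{\cal A}w, \\
   1 &= w-(1-a)w_\alpha-(1-b)w_\beta+(1-a)(1-b)\,{\cal A}w.
\end{align*}
Subtracting $\theta$ times the second line from the first, we obtain
\[ Pw^\lambda-\theta=(1-\theta)w-(\lambda-a)(1-\theta_2)w_\alpha
   -(\lambda-b)(1-\theta_1)w_\beta\le (1-\theta)w. \]
Since $w(a, b)=K(1-q)$, it follows that
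\[ Pq=1-\frac{Pw^\lambda}{K}\ge\theta\Big(1-\frac{1}{K}\Big)+(1-\theta)q\ge (1-\theta)q. \]
As $0\le\theta\le\lambda^2$, this proves both assertions on $Pq$.
\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A necessary condition: Proof of Theorem \ref{main_thm}(c)}
\label{nec_sect}

Fix $0<b<a<1$. We will apply (\ref{aver}) to
\[ h(\xi)=\left\{\begin{array}{c@{\quad:\quad}l}
   [(a-\xi)(b-\xi)]^{-1/2} & 0\le\xi<b \\[1ex]
   0 & b\le\xi\le a \\[1ex]
   -[(\xi-a)(\xi-b)]^{-1/2} & \xi>a\end{array}\right. . \]

\begin{lemma}\label{h_lem}
(a) If $0\le\beta<b$ and $\alpha>a$, then $\bar{h}(\alpha, \beta)=0$.
\smallskip

\noindent
(b) $\displaystyle\int_0^1 h(\xi)\sqrt{\xi}\,d\xi=2\,\sigma(a, b)\,(w(a, b)-1)$.
\end{lemma}
{\bf Proof\,:} With principal square roots, consider in the upper half-plane
\[ g_1(z)=\frac{1}{\sqrt{z-\alpha}\,\sqrt{z-a}\,\sqrt{z-b}\,\sqrt{z-\beta}},
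   \qquad g_2(z)=\frac{1}{\sqrt{z}}-\frac{\sqrt{z}}{\sqrt{z-a}\,\sqrt{z-b}}. \]
Both are holomorphic and $O(|z|^{-3/2})$ at infinity. They extend continuously to $\R$,
apart from finitely many singularities of inverse square root type.
By Cauchy's theorem their boundary values have integral zero over $\R$.

(a) On $\R$ we have $g_1=i|g_1|$ in $]\beta, b[$ and $g_1=-i|g_1|$ in $]a, \alpha[$,
and $g_1$ is real elsewhere. By (\ref{hbar}),
$\pi\bar{h}(\alpha, \beta)=\int_{\R}{\rm Im}\,g_1\,d\xi=0$.

(b) The real part of $g_2$ is zero for $\xi<0$ and equals
$\xi^{-1/2}+\sqrt{\xi}\,h(\xi)$ for a.e.~$\xi>0$. Hence, substituting $\xi=u^{-2}$,
\[ \int_0^1 h(\xi)\sqrt{\xi}\,d\xi
   =-2+\int_1^\infty\bigg(\frac{\sqrt{\xi}}{\sqrt{(\xi-a)(\xi-b)}}-\frac{1}{\sqrt{\xi}}\bigg)d\xi
   =-2+2\int_0^1\Big(\frac{1}{S}-1\Big)\frac{du}{u^2}, \]
where $S$ is formed with $(a, b)$. Now use Lemma \ref{w_lem}(d).
\eop

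\begin{proposition}\label{nec_prop}
Let $0<b<a<1$. If $f\in {\cal C}$ vanishes a.e.~on $\{\alpha>a,\ \beta>b\}$, then
\begin{equation}\label{nec}
   0\le\iint_{\{\alpha<b\}} f\,dx\,dv\le 3\,\sigma(a, b)\,(w(a, b)-1).
\end{equation}
\end{proposition}
{\bf Proof\,:} Almost every point of $\{f>0\}$ satisfies either $\alpha\le a$,
or $\alpha>a$ and $\beta<b$. In the second case $\bar{h}=0$ by Lemma \ref{h_lem}(a).
In the first case $\bar{h}\ge 0$, since $h\ge 0$ on $[0, a]$.
If $\alpha<b$, then even $\bar{h}\ge 1$, since $h\ge 1$ on $[0, b[$.
Thus (\ref{nec}) follows from (\ref{aver}) and Lemma \ref{h_lem}(b).
\eop

\noindent
{\bf Proof of Theorem \ref{main_thm}(c) and of the second claim in (b)\,:}
Let $f\in {\cal C}_\Gamma$ and $b=\sqrt{\Gamma}$. As $\beta\le b$ on ${\cal D}_\Gamma$,
(\ref{nec}) holds for all $a\in\,]b, 1[$. Letting $a\searrow b$, we find
\[ 0\le\iint_{\{\alpha<b\}} f\,dx\,dv\le 3\,(1-b)\,(W(b)-1). \]
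By Lemma \ref{w_lem}(c) the right-hand side is negative for $\Gamma<\Gamma_\ast$,
which is impossible. For $\Gamma=\Gamma_\ast$ it is zero,
so that $f=0$ a.e.~on $\{\alpha<c\}$.
\eop

\begin{remark}
{\rm A uniform sphere with purely radial orbits is listed in \cite[(18)]{BK}.
In terms of the tangential speed $v_t$, that expression is a function of the energy times
$\delta(v_t^2)=|x|^2\delta(L)$. It is not invariant under $\Lambda_t$,
so there is no conflict with the above.}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The functions $f_\Gamma$: Proof of Theorem \ref{main_thm}(a)}
\label{constr_sect}

The choice $\chi=\max\{1-w, 0\}$ would lead to a measure on the curve $\{w=1\}$.
To obtain functions we use a regularized maximum, a familiar tool for subharmonic functions.

Let $\omega\ge 0$ be a Schwartz function on $\R$ that vanishes on $[1, \infty[$
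and satisfies $\int\omega(z)\,dz=1$ and $\int z\,\omega(z)\,dz=0$. Put
\[ m(y)=\int_{-\infty}^y(y-z)\,\omega(z)\,dz,\qquad
   n(y)=m(y)-y\,m'(y)=-\int_{-\infty}^y z\,\omega\,dz=\int_y^\infty z\,\omega\,dz. \]
Then $m, m', m''$ and $n$ are non-negative, and $m(y)=y$ for $y\ge 1$. Define
\[ M(q, \eta)=\left\{\begin{array}{c@{\quad:\quad}c}
   \eta\,m(q/\eta) & \eta>0 \\[1ex] 0 & \eta\le 0\end{array}\right. . \]
Since $m$ and its derivatives decay faster than any power as $y\to-\infty$,
the function $M$ is $C^\infty$ on the open set $\{\eta\neq 0\}\cup\{q<0\}\subset\R^2$.
Furthermore,
\begin{equation}\label{Mbd}
   0\le M(q, \eta)\le M(1, \eta)=1\quad\mbox{for}\quad q\le 1,\ 0<\eta\le 1.
\end{equation}

\begin{lemma}\label{max_lem}
Let $q$ be as in (\ref{qdef}), let $\eta$ be regular on $\Delta$, and put
$\chi=M(q, \eta)$. At a point where $\lambda\alpha<1$ and $\eta>0$, write $y=q/\eta$.
\begin{itemize}
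\item[(a)] If $y\ge 1$, then $P\chi=Pq$.
\item[(b)] If $P\eta\ge\eta$ and $y_\alpha y_\beta\ge 0$,
then $P\chi\ge\eta\min\{m(y), n(y)\}$.
\end{itemize}
\end{lemma}
{\bf Proof\,:} With $m$ and $n$ evaluated at $y$, we have $\chi=m'q+n\eta$ and
\[ \chi_\alpha=m'q_\alpha+n\eta_\alpha,\qquad\chi_\beta=m'q_\beta+n\eta_\beta,\qquad
   \chi_{\alpha\beta}=m'q_{\alpha\beta}+n\eta_{\alpha\beta}+\eta\,m''y_\alpha y_\beta. \]
Therefore
\[ P\chi=m'\,Pq+n\,P\eta+2s\,\eta\,m''\,y_\alpha y_\beta. \]
For $y\ge 1$ we have $m'=1$ and $n=m''=0$, which gives (a). In case (b),
Lemma \ref{dil_lem} yields $P\chi\ge\eta\,(m'\min\{y, 0\}+n)$.
This equals $\eta\,m$ for $y\le 0$ and $\eta\,n$ for $y\ge 0$.
\eop

In this section and the next we fix an $\omega$ that is positive on $]-\infty, 1[$.
An example is $\omega(z)=A\exp\big(-B(1-z)-\frac{1}{B(1-z)}\big)$ for $z<1$,
where $B>0$ is chosen to make the mean zero and $A>0$ to make the integral one.
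Then $m(y)>0$ and $n(y)>0$ for $y<1$.

For $\Gamma\in [\Gamma_\ast, 1[$ let $\gamma=\sqrt{\Gamma}\in [c, 1[$ and
\begin{equation}\label{param}
   \lambda=1-(\gamma-c)(1-\gamma),\qquad K=\sqrt{W(\lambda\gamma)},
   \qquad\kappa=\frac{\lambda^2}{4K}.
\end{equation}
These numbers depend continuously on $\Gamma$, and
$\lambda\gamma-c=(\gamma-c)(1-\gamma+\gamma^2)$. Hence $\lambda=K=1$
for $\Gamma=\Gamma_\ast$, whereas $0<\lambda<1<K$ for $\Gamma>\Gamma_\ast$.
With $q$ from (\ref{qdef}) we define
\begin{equation}\label{fdef}
   \eta=\kappa\,(\Gamma-L),\qquad\chi_\Gamma=M(q, \eta),\qquad
   G_\Gamma=P\chi_\Gamma,\qquad f_\Gamma=G_\Gamma\,\fK.
\end{equation}
We have $\eta<\frac{1}{4}$ and $q\le 1$, and $q=1$ for $\beta=0$. So (\ref{Mbd}) implies that
\begin{equation}\label{chibd}
   0\le\chi_\Gamma\le 1,\qquad\chi_\Gamma(\alpha, 0)=1.
\end{equation}
We call $(\alpha, \beta, \Gamma)\in\Delta\times [\Gamma_\ast, 1[$ {\em exceptional}
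if $\Gamma=\Gamma_\ast$ and either $\alpha=1$ or $\alpha=\beta=c$.

\begin{lemma}\label{G_lem}
At all points that are not exceptional, the following holds.
\begin{itemize}
\item[(a)] $\chi_\Gamma$ is regular, and $\chi_\Gamma$ and $G_\Gamma$
are jointly continuous in $(\alpha, \beta, \Gamma)$.
\item[(b)] $G_\Gamma\ge 0$, and $G_\Gamma=0$ for $L\ge\Gamma$.
\item[(c)] If $L<\Gamma$, and if $\Gamma>\Gamma_\ast$ or $q<\eta$, then $G_\Gamma>0$.
\end{itemize}
\end{lemma}
{\bf Proof\,:} (a) We have $\lambda\alpha<1$, so $q$, $\eta$ and all their
$(E, L)$-derivatives are jointly continuous. In view of the smoothness of $M$,
it suffices to show that $q<0$ if $L=\Gamma$. In that case Lemma \ref{w_lem}(c) gives
\[ w^\lambda\ge W(\lambda\gamma)=K^2\ge K. \]
For $\Gamma>\Gamma_\ast$ the last inequality is strict. For $\Gamma=\Gamma_\ast$
the first one is strict, because $\alpha=\beta=c$ has been excluded.

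(b), (c) If $L\ge\Gamma$, then $M$ and all its derivatives vanish at $(q, \eta)$,
so that $G_\Gamma=0$. Let $L<\Gamma$ and $y=q/\eta$. If $y\ge 1$, then $q>0$
and $G_\Gamma=Pq$ by Lemma \ref{max_lem}(a). By Lemma \ref{dil_lem} this is
non-negative, and it is positive for $\Gamma>\Gamma_\ast$.

If $y<1$, then $G_\Gamma>0$ will follow once we have checked
the two hypotheses of Lemma \ref{max_lem}(b). Firstly,
\[ \eta\,y_\alpha=q_\alpha+\kappa y\beta\le-\frac{\lambda^2\beta}{3K}+\kappa\beta\le 0, \]
and in the same way $y_\beta\le 0$. Secondly, (\ref{Pfacts}) gives
\[ P\eta=\eta+\kappa\,(1-L-4s), \]
so we have to show that $4s\le 1-L$. Suppose that $4s>1-L$. Then $\alpha<1$,
and $s\le (1-\sqrt{L})^2$ yields $4(1-\sqrt{L})>1+\sqrt{L}$.
Hence $L<\frac{9}{25}$ and $s>\frac{4}{25}$. By Lemma \ref{w_lem}(b),
\[ w^\lambda\le w\le\frac{L}{3s}<\frac{3}{4}. \]
It follows that $q>\frac{1}{4}>\eta$, which contradicts $y<1$.
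\eop

\noindent
{\bf Proof of Theorem \ref{main_thm}(a)\,:} For $\Gamma>\Gamma_\ast$ no point
is exceptional. By Lemma \ref{G_lem}, $\chi_\Gamma$ and $G_\Gamma$ are regular
on $\Delta$, and $G_\Gamma$ has the stated signs. Then (\ref{chibd})
and Lemma \ref{dens_lem}(a) show that $f_\Gamma\in {\cal C}$.
The set $\{f_\Gamma>0\}=\{\alpha<1,\ L<\Gamma\}$ is open
and has the closure ${\cal D}_\Gamma$, which therefore is the essential support.
\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The ends of the branch: Proof of Theorems \ref{main_thm}(b) and \ref{branch_thm}}
\label{lim_sect}

We will use Scheff\'e's lemma: if non-negative functions with integral one
converge a.e.~to a function with integral one, then they converge in $L^1$.
By Lemma \ref{G_lem}, (\ref{fdef}) defines $f_{\Gamma_\ast}\ge 0$ almost everywhere.
We first show that no mass is lost at the exceptional points.

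\begin{lemma}\label{mass_lem}
$\iint f_{\Gamma_\ast}\,dx\,dv=1$.
\end{lemma}
{\bf Proof\,:} For $\Gamma\in [\Gamma_\ast, 1[$ and $a\in\,]0, 1[$ denote
by $\mu_\Gamma(a)$ the right-hand side of (\ref{mass}) with $\chi=\chi_\Gamma$.
By (\ref{chibd}), Lemma \ref{G_lem}(a) and dominated convergence,
$\mu_\Gamma(a)$ is continuous in $(a, \Gamma)$. Since $\sigma(a, \beta)\le\sqrt{1-a}$,
we also have $\mu_{\Gamma_\ast}(a)\to 1$ as $a\nearrow 1$. For small $\delta>0$ let
\[ B_\delta=\{\alpha\le c-\delta\}\cup\{c+\delta\le\alpha\le 1-\delta\}. \]
For $\Gamma>\Gamma_\ast$, Lemma \ref{dens_lem}(b) gives
\[ \iint_{B_\delta} f_\Gamma\,dx\,dv
   =\mu_\Gamma(c-\delta)+\mu_\Gamma(1-\delta)-\mu_\Gamma(c+\delta). \]
The compact set $B_\delta$ avoids the exceptional points. Hence
$f_\Gamma\to f_{\Gamma_\ast}$ uniformly on $B_\delta$ as $\Gamma\searrow\Gamma_\ast$,
and the identity persists for $\Gamma=\Gamma_\ast$. As $\delta\searrow 0$,
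its right-hand side then tends to $1$, while $B_\delta$ increases
to $\{\alpha<1\}$ minus a null set.
\eop

\noindent
{\bf Proof of the continuity in Theorem \ref{branch_thm}\,:} All $f_\Gamma$
with $\Gamma\in [\Gamma_\ast, 1]$ are non-negative and have integral one.
So it suffices to show that $\Gamma\to\Gamma_0$ implies $f_\Gamma\to f_{\Gamma_0}$ a.e.
For $\Gamma_0<1$ this is Lemma \ref{G_lem}(a). If $\Gamma\nearrow 1$,
then $\lambda\to 1$ and $K\to\infty$ by (\ref{param}). At a fixed point with $\alpha<1$,
both $w^\lambda$ and $Pw^\lambda$ stay bounded. Thus $q\to 1$, and eventually
$0<\eta<\frac{1}{4}<q$. Then Lemma \ref{max_lem}(a) shows that
$G_\Gamma=1-K^{-1}Pw^\lambda\to 1$.
\eop

\noindent
{\bf End of the proof of Theorem \ref{main_thm}\,:} Since $f_\Gamma\to f_{\Gamma_\ast}$
in $L^1$ as $\Gamma\searrow\Gamma_\ast$, the density of $f_{\Gamma_\ast}$ is $\rK$.
Moreover, $f_{\Gamma_\ast}$ depends only on $(E, L)$ and vanishes outside
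${\cal D}_{\Gamma_\ast}$. Hence $f_{\Gamma_\ast}\in {\cal C}_{\Gamma_\ast}$
by Lemma \ref{char_lem}. This completes (b). The first assertion
of the theorem follows from (a), (b) and (c).
\eop

\noindent
{\bf End of the proof of Theorem \ref{branch_thm}\,:} Lemma \ref{char_lem}
describes ${\cal C}_\Gamma$ by conditions that are convex and closed in $L^1$.
As ${\cal C}_\Gamma\supset {\cal C}_{\Gamma_\ast}$, it remains to show that
${\cal C}_{\Gamma_\ast}$ has infinite dimension. The open set
\[ O=\{0<\beta<\alpha<1,\ L<\Gamma_\ast,\ w>1\} \]
contains $(\alpha, \Gamma_\ast/2)$ for $\alpha<1$ close to $1$, by Lemma \ref{w_lem}(b).
On $O$ the function $G_{\Gamma_\ast}$ is continuous and positive.
Choose $\zeta_1, \zeta_2, \ldots\in C_c^\infty(O)$ with disjoint supports,
each equal to $1$ on some non-empty open set. They are regular,
because $(E, L)$ are smooth coordinates for $\alpha>\beta$.
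The functions $(P\zeta_j)\fK$ are non-zero and have disjoint supports.
By Lemma \ref{dens_lem}(a), applied to $1+\zeta_j$ and to $1$, their densities vanish.
Hence $f_{\Gamma_\ast}+\delta_j(P\zeta_j)\fK\in {\cal C}_{\Gamma_\ast}$
for sufficiently small $\delta_j>0$.
\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Pulsating balls: Proof of Theorem \ref{per_thm}}

The maps ${\cal T}_t$ are linear, smooth and $T_\eps$-periodic in $t$,
and they preserve Lebesgue measure and $x\wedge v$. By a change of variables in $v$,
a function $g$ has the density $\rK$ if and only if $g\circ {\cal T}_t$
has the density $\rho_\eps(t, \cdot)$.

Let $\Gamma\ge\Gamma_\ast$, so that ${\cal C}_\Gamma\neq\emptyset$, and let
$f_\ast\in {\cal C}_\Gamma$. Then $f(t)=f_\ast\circ {\cal T}_t$ is continuous in $L^1$
and periodic. It has uniformly bounded support, has the density $\rho_\eps$,
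and vanishes for $L>\Gamma$. Since $f_\ast$ is invariant under the flow,
$f(t)=f_\ast\circ\Theta_t$. So $f$ is a weak solution by Lemma \ref{char_lem}.

Conversely, let $f$ be a weak solution with $\rho_f=\rho_\eps$ that vanishes
for $L>\Gamma$. By Lemma \ref{char_lem}, $f(t)=g\circ\Theta_t$ for a compactly
supported $0\le g\in L^1$. Then $g\circ\Lambda_{-\tau(t)}=f(t)\circ {\cal T}_t^{-1}$
has the density $\rK$ and vanishes for $L>\Gamma$. As $\tau$ maps $\R$ onto $\R$,
the flow-invariant function
\[ \frac{1}{2\pi}\int_0^{2\pi} g\circ\Lambda_t\,dt \]
has these two properties as well. It belongs to ${\cal C}={\cal C}_1$,
and hence to ${\cal C}_\Gamma$. Thus $\Gamma\ge\Gamma_\ast$ by Theorem \ref{main_thm}(c).
\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Monotone cut-offs: Proof of Theorem \ref{mono_thm}}

Let $f\in {\cal C}$ and $(a, b)\in\Omega$ with $0<b<a$. By Proposition \ref{nec_prop},
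$f$ is positive on a subset of $\{\alpha>a,\ \beta>b\}$ of positive measure,
and there $\Phi\ge\Phi(a, b)$. Such points $(a, b)$ are dense in $\Omega$.
This proves ``$\ge$''.

For ``$\le$'' we form $M$ with an $\omega$ that is supported in $[-1, 1]$,
so that $m(y)=0$ for $y\le -1$. Let $\lambda\in\,]0, 1[$, $K=1$,
and let $\eta=1-\lambda$ be constant. Then $\chi=M(q, \eta)$ is regular on $\Delta$
and $\chi(\alpha, 0)=1$. We have $P\eta=\eta$, and $y_\alpha, y_\beta\le 0$
by Lemma \ref{dil_lem}. Lemmas \ref{max_lem}(b) and \ref{dens_lem}(a) show that
$(P\chi)\fK\in {\cal C}$. This solution vanishes unless $(\alpha, \beta)$
lies in the compact set
\[ \Omega_\lambda=\{(\alpha, \beta)\in\Delta: w^\lambda\le 2-\lambda\}. \]
Consider a limit of points of $\Omega_\lambda$ along a sequence $\lambda\nearrow 1$.
If it has $\alpha<1$, then $w\le 1$ there. If it has $\alpha=1$, then $\beta=0$,
because $w\ge L/(3\sigma)$. In both cases Lemma \ref{w_lem}(b) gives
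$(\vartheta\alpha, \vartheta\beta)\in\Omega$ for $0<\vartheta<1$,
so the limit belongs to $\overline{\Omega}$. By compactness,
\[ \limsup_{\lambda\nearrow 1}\,\max_{\Omega_\lambda}\Phi\le\sup_\Omega\Phi. \]

For the two examples, let $(\alpha, \beta)\in\Omega$ and $\xi=E/2$.
Since $S(u)\le 1-\xi u^2$, Lemma \ref{w_lem}(d) yields
$(1-\xi)(W(\xi)-1)\le\sigma(w-1)<0$. Hence $\beta\le E/2<c$ on $\Omega$.
On the other hand $(c, c)\in\overline{\Omega}$, so the suprema
are $\sqrt{c}=R_\ast$ and $2c=2R_\ast^2$.
\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Appendix}

\begin{lemma}\label{int_lem}
Let $F$ be a Borel function on $\Delta$, extended by zero for $\alpha>1$.
The following formulas hold if $F\ge 0$ or if the right-hand side converges absolutely.
\smallskip

\noindent
(a) For $\xi=|x|^2\in\,]0, 1[$,
\[ \int_{\R^3} F(\alpha, \beta)\,dv=\frac{\pi}{\sqrt{\xi}}\int_\xi^1\int_0^\xi
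   \frac{(\alpha-\beta)\,F(\alpha, \beta)}{\sqrt{(\alpha-\xi)(\xi-\beta)}}\,d\beta\,d\alpha. \]
(b) $\displaystyle\iint F(\alpha, \beta)\,dx\,dv
=2\pi^3\iint_\Delta(\alpha-\beta)\,F(\alpha, \beta)\,d\alpha\,d\beta$.
\end{lemma}
{\bf Proof\,:} (a) Let $p_r=x\cdot v/|x|$. The tangential part of $v$ has squared
length $L/\xi$, so integrating out its direction turns $dv$ into $\frac{\pi}{\xi}\,dp_r\,dL$.
From $E=\xi+p_r^2+L/\xi$ we get $\xi p_r^2=(\alpha-\xi)(\xi-\beta)$.
Thus $(p_r, L)\mapsto (\alpha, \beta)$ is a diffeomorphism of $]0, \infty[^2$
onto $]\xi, \infty[\,\times\,]0, \xi[$, with
$2p_r\,dp_r\,dL=dE\,dL=(\alpha-\beta)\,d\alpha\,d\beta$.
The range $p_r<0$ contributes the same amount.
(b) Integrate (a) against $dx=2\pi\sqrt{\xi}\,d\xi$ and use
$\int_\beta^\alpha[(\alpha-\xi)(\xi-\beta)]^{-1/2}\,d\xi=\pi$.
\eop

Finally we show that the ansatz of \cite{KO} cannot reach $\Gamma_\ast$.
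This is not used above, and we do not determine the exact range of that ansatz.

\begin{proposition}\label{ansatz_prop}
Let $\Gamma\in\,]0, 1[$, and let $\varphi: [0, 1]\to\R$ be absolutely continuous
and non-decreasing with $\varphi(0)=0$. If
$f=\frac{3}{4\pi}\,\varphi'(s)\,{\bf 1}_{{\cal D}_\Gamma}$ has the density $\rK$,
then $\Gamma\ge\sqrt{3}-1$.
\end{proposition}
{\bf Proof\,:} Put $\delta=1-\Gamma$, and for $z\in [0, \delta]$ define
\[ \psi(z)=\pi\sqrt{z}\int_0^1\frac{\varphi(zu)}{\sqrt{1-u}}\,du,
   \qquad k(z)=\frac{z(\delta-z)}{1-z}\in [0, \delta]. \]
By \cite[Sections 4 and 5]{KO}, the condition on the density at $|x|^2=1-z$ reads
$\psi(z)-\psi(k(z))=z$. By continuity it holds on all of $[0, \delta]$,
and in particular $\psi(\delta)=\delta$. Now $\psi\ge 0$, and $\psi(z)/\sqrt{z}$
is non-decreasing. With the iterates $k^j$ of $k$ we thus get
\[ \sum_{j=0}^N k^j(z)\le\psi(z)\le\sqrt{\delta z},\qquad z\in [0, \delta], \]
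with equality at $z=\delta$. We compare the left derivatives of the outer terms
at this point, using $k(\delta)=k(0)=0$, $k'(\delta)=-\delta/\Gamma$ and $k'(0)=\delta$.
The result is
\[ 1-\frac{\delta}{\Gamma}\,(1+\delta+\ldots+\delta^{N-1})\ge\frac{1}{2}. \]
As $N\to\infty$ this becomes $\Gamma^2\ge 2(1-\Gamma)$, i.e., $\Gamma\ge\sqrt{3}-1$.
\eop

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
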